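\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{paragr}{}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Lim}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Mixing, Partial Rigidity and Disjointness\\ on Rank One Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a mildly mixing rank one transformation that is neither
mixing nor partially rigid. It is in fact disjoint from every mixing
transformation and from every ergodic partially rigid transformation,
and we determine its weak closure and all of its ergodic self-joinings.
Thus the alternative ``mixing or partially rigid'' fails in rank one.
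We prove an alternative that does hold: a totally ergodic
transformation of finite rank, or only of positive local rank, is either
mixing or disjoint from all mixing transformations. This follows from a
theorem on joinings that assumes decay of correlations for just one
function.
\end{abstract}

\section{Introduction}

\begin{paragr}\textbf{Background.}
The first rank one mixing transformations were Ornstein's \cite{Or72}.
Such transformations are well understood: they are threefold mixing
\cite{Ka84} and have minimal self-joinings \cite{Ki88}. Much less is known
about the ways in which a weakly mixing rank one transformation can fail
to mix. The familiar way is partial rigidity, in which a fixed fraction
of every set returns to that set along a sequence of times. This happens
whenever the number of cuts does not tend to infinity, and whenever one
spacer value is used on a fixed fraction of the subcolumns infinitely
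often. General accounts of the subject are \cite{Fe97} and \cite{Ry20}.
\end{paragr}

\begin{paragr}\textbf{History.}
Building on Adams' work on staircases \cite{Ad98}, Creutz and Silva
characterized mixing by a mean ergodic theorem along the partial sums of
the spacers, first under restricted growth \cite{CS04} and then in
general \cite{CS10}. Their condition involves the transformation itself.
Partial rigidity, on the other hand, is a matter of counting coincidences
among the spacer sums, so it is natural to ask whether it is the only
obstruction to mixing apart from eigenvalues.

An alternative of this form, that a rank one transformation is mixing or
partially rigid, has been attributed to unpublished work of Kalikow. We
know of no published proof and cannot vouch for the hypotheses originally
intended. The alternative holds for transformations with minimal
self-joinings, hence by King and Thouvenot \cite{KT91} for partially
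mixing rank one transformations. That argument does not extend to mild
mixing, since Chaika and Robertson \cite{CR24} found a mildly mixing rank
one transformation without minimal self-joinings.

A partially rigid transformation is disjoint from all mixing
transformations. Parreau \cite{Pa23} proved that every nonmixing
transformation has a nontrivial \emph{factor} with this disjointness
property. Mildly mixing rank one transformations are prime by King
\cite{Ki86}, so for them the factor is the whole transformation.
\end{paragr}

\begin{paragr}\textbf{Result.}
Theorem~\ref{T:main} gives a mildly mixing rank one transformation that
is disjoint from every mixing transformation and from every ergodic
partially rigid one. So the alternative fails even for prime
transformations with trivial centralizer, and it cannot be repaired by
passing to factors or joinings.

Theorem~\ref{T:alt} provides a replacement, for all transformations of
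positive local rank. Such a transformation is either disjoint from every
mixing transformation or is a tower of constant height over a mixing
one. We deduce this from Theorem~\ref{T:raj}: if the correlations of a
function $f$ tend to zero, then in an ergodic joining with an
\emph{arbitrary} second system, either $f$ is orthogonal to that system
or the joining is finite-to-one over it.

The proof of Theorem~\ref{T:raj} describes a joining by the relative
heights of two points in a column, as King \cite{Ki88} and Ryzhikov
\cite{Ry12} do, and applies the Blum--Hanson argument for moving averages
used in \cite{CS04}. The example uses independent random spacers. The
scheme for finding weak limits is modeled on Ryzhikov's treatment of
stochastic Chacon maps \cite{Ry12}; see also \cite{Ry20} and \cite{Ry24}.
Ryzhikov also suggested using earlier heights as spacers in Chacon-type
maps \cite{Ry13}. Our new ingredient is to draw the spacers from many
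earlier heights at once. Each height then acts as the average of earlier
ones. These averages converge like a martingale, so their limit is
nontrivial although the weight of each single time tends to zero. The
spacers are not explicit, and we do not claim that the example has
restricted growth.
\end{paragr}

\begin{paragr}\textbf{Applications.}
For a transformation of positive local rank, every factor of infinite
index has singular spectrum. If the transformation is totally ergodic and
has one nontrivial mixing factor, then it is mixing
(Corollary~\ref{C:factor}). In the last section we show that
Theorem~\ref{T:alt} has no spectral counterpart. There is a nonmixing,
mildly mixing rank one transformation for which every function with
spectrum outside a prescribed small arc has correlations tending to zero.
\end{paragr}

\section{Preliminaries}

\begin{paragr}\textbf{Transformations and Operators.}
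All transformations are invertible and preserve a probability measure on
a standard Borel space. The transformation $T$ always acts on a nonatomic
space $(X,\mu)$. We also write $T$ for the unitary operator
$f\mapsto f\circ T^{-1}$, and we put $\Theta f=\int f\,d\mu$. Unmarked
norms are $L^2$ norms. A function $f\in L^2(\mu)$ is \textbf{Rajchman}
when $\ip{T^mf}{f}\to0$ as $|m|\to\infty$.
\end{paragr}

\begin{paragr}\textbf{Limit Operators.}
A \textbf{limit operator} of $T$ is a weak limit of $T^{m_i}$ with
$|m_i|\to\infty$. The set $\Lim(T)$ of these is nonempty and weakly
compact. It is closed under products, adjoints and multiplication by
powers of $T$. Its members lie in the abelian von Neumann algebra
generated by $T$, so they are normal and commute with one another.

Mixing means that $\Lim(T)=\{\Theta\}$. The transformation is
\textbf{mildly mixing} when $T^{m_i}f\to f$ with $m_i\to\infty$ holds only
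for constant $f$; this implies weak mixing. A transformation $S$ of
$(Y,\nu)$ is \textbf{partially rigid} when there are $\alpha>0$ and
$m_i\to\infty$ with
\[
\liminf_{i\to\infty}\nu(S^{m_i}B\cap B)\ge\alpha\nu(B)
\quad\text{for every measurable }B.
\]
Any weak limit $J$ of $S^{m_i}$ then satisfies
$\ip{J\chi_A}{\chi_B}\ge\alpha\nu(A\cap B)$, so $Jg\ge\alpha g$ for all
$g\ge0$.
\end{paragr}

\begin{paragr}\textbf{Joinings.}
A \textbf{joining} of $T$ and $S$ is a $T\times S$-invariant measure
$\lambda$ with marginals $\mu$ and $\nu$. We identify it with the Markov
operator $\Phi f=\Ex_\lambda(f\mid Y)$, which satisfies $\Phi T=S\Phi$.
The transformations are \textbf{disjoint} when $\mu\times\nu$ is their
only joining. If both are ergodic, the ergodic joinings are the extreme
points of the set of joinings, and it is enough to test disjointness on
them.

Let $\lambda$ be ergodic, with conditional measures $\lambda_y$ on $X$.
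The function $(x,y)\mapsto\lambda_y(\{x\})$ is invariant, hence constant.
So either almost every $\lambda_y$ is nonatomic, or there is $k$ such
that almost every $\lambda_y$ is uniform on $k$ points. In the second
case $\lambda$ is \textbf{finite over $\boldsymbol Y$}.
\end{paragr}

\begin{paragr}\textbf{Rank One and Local Rank.}
Consider Rokhlin columns $U_n=\bigsqcup_{0\le i<h_n}T^iE_n$ with
$h_n\to\infty$, and let $V_n$ be the linear span of the indicators of the
levels $T^iE_n$. An ergodic $T$ has \textbf{positive local rank} when the
columns can be chosen so that $\mu(U_n)\to\beta>0$ and the distance from
$f\chi_{U_n}$ to $V_n$ tends to zero for each $f\in L^2(\mu)$. Ergodic
transformations of finite rank have this property \cite{Fe97}.

In a \textbf{rank one} construction, column $n$ is cut into $r_n$ equal
subcolumns, $s_{n,a}$ spacers are put over subcolumn $a$ for
$0\le a<r_n$, and the results are stacked in order. The copies of column
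$n$ in column $n+1$ begin at the heights
\[
t_{n,a}=\sum_{z<a}(h_n+s_{n,z}),\qquad 0\le a<r_n,
\]
and $h_{n+1}=t_{n,r_n}$. The space has finite measure when
$\prod_n h_{n+1}/(r_nh_n)<\infty$. After normalizing, $T$ is ergodic,
$\mu(U_n)$ increases to $1$, and the spaces $V_n$ increase to a dense
subspace of $L^2(\mu)$.
\end{paragr}

\begin{paragr}\textbf{Notation.}
We write $A=B\pm C$ for $|A-B|\le C$, and $*$ for convolution on $\Z$. We
put $\Lambda_n(j)=\max(0,1-|j|/h_n)$, so that $\sum_j\Lambda_n(j)=h_n$.
\end{paragr}

\section{Mixing and Disjointness in Positive Local Rank}

\begin{paragr}\textbf{Averages of a Rajchman Function.}
We need the argument of Blum and Hanson \cite{BH60} for one function and
for weights that change with $n$, as in \cite{CS04}.
\begin{lemma}\label{L:BH}
Let $f$ be Rajchman, and let $q_n:\Z\to[0,\infty)$ satisfy
$\|q_n\|_1\le2$ and $\|q_n\|_\infty\to0$. Then
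$\|\sum_jq_n(j)T^jf\|\to0$.
\end{lemma}
\begin{proof}
Expand the square of the norm and separate the pairs $j,j'$ with
$|j-j'|\le M$. This bounds the square by
\[
2(2M+1)\|q_n\|_\infty\|f\|^2+4\sup_{|m|>M}|\ip{T^mf}{f}|.
\]
Let $n\to\infty$ and then $M\to\infty$.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Rajchman Functions in Joinings.}
The next theorem makes no mixing assumption on either transformation.
\begin{theorem}\label{T:raj}
Let $T$ have positive local rank, and let $\lambda$ be an ergodic joining
of $T$ with a transformation $S$ of $(Y,\nu)$. If $\lambda$ is not finite
over $Y$, then $\Ex_\lambda(f\mid Y)=0$ for every Rajchman function $f$
of $T$.
\end{theorem}
\begin{proof}
Let $\Phi$ be the operator of $\lambda$ and let $f_n$ be the orthogonal
projection of $f$ on $V_n$, so that $\|f_n-f\chi_{U_n}\|\to0$. Since
$\mu(TU_n\triangle U_n)\le2/h_n$, every weak limit of $\chi_{U_n}$ in
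$L^2(\lambda)$ is invariant, and so equals the constant $\beta$. Hence
$\Phi f_n\to\beta\Phi f$ weakly. It is enough to show that
$\|\Phi f_n\|\to0$.

Let $\rho=\int\lambda_y\times\lambda_y\,d\nu(y)$. This is a self-joining
of $T$, and it gives the diagonal measure zero because the $\lambda_y$
are nonatomic. For $|j|<h_n$ put
\[
p_n(j)=h_n\,\rho(E_n\times T^jE_n)
=h_n\ip{\Phi\chi_{E_n}}{S^j\Phi\chi_{E_n}},
\]
and put $p_n(j)=0$ otherwise. Any $h_n$ consecutive images of $E_n$ are
disjoint, so $\|p_n\|_1\le2$. By the Cauchy--Schwarz inequality,
\[
\|p_n\|_\infty=p_n(0)=\sum_{0\le i<h_n}\rho(T^iE_n\times T^iE_n).
\]
Given $\epsilon>0$, take a finite partition $\mathcal A$ with
$\sum_{A\in\mathcal A}\rho(A\times A)<\epsilon$, and unions of levels
$A_n$ with $\mu(A_n\triangle(A\cap U_n))\to0$. The levels that lie in no
$A_n$ have total measure $o(1)$. Therefore
\[
p_n(0)\le\sum_{A\in\mathcal A}\rho(A_n\times A_n)+o(1)\le\epsilon+o(1),
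\]
and so $\|p_n\|_\infty\to0$.

Let $\phi_n(i)$ be the value of $f_n$ on $T^iE_n$ for $0\le i<h_n$, and
zero for other $i$. For sequences write
$|\phi|_n^2=\mu(E_n)\sum_{i\in\Z}|\phi(i)|^2$. Then
\begin{equation}\label{E:Phi}
\|\Phi f_n\|^2=\frac1{h_n}\sum_{i,i'}\phi_n(i)\overline{\phi_n(i')}\,p_n(i'-i)
\le\frac{\|f\|}{\mu(U_n)}\,|p_n*\phi_n|_n.
\end{equation}

Fix $0<\delta<1/2$ and let $D=\lfloor\delta h_n\rfloor$. Put
$\omega(\delta)=\sup\{\|f\chi_B\|:\mu(B)\le2\delta\}$, which tends to
zero with $\delta$. Suppose $q\ge0$ is supported in $[0,D]$. For
$D\le i<h_n$, the number $(q*\phi_n)(i)$ is the value of
$\sum_jq(j)T^jf_n$ on $T^iE_n$. On these levels $T^j(f\chi_{U_n})=T^jf$
for $0\le j\le D$. For all other $i$, the number $(q*\phi_n)(i)$ involves
only the lowest $D$ and the highest $D$ levels, whose union has measure
at most $2\delta$. Thus
\[
|q*\phi_n|_n\le\Big\|\sum_jq(j)T^jf\Big\|
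+\|q\|_1\big(\|f_n-f\chi_{U_n}\|+\omega(\delta)\big).
\]
Neither side changes when $q$ is translated, so this holds whenever $q$
is supported on $D+1$ consecutive integers.

Split $p_n$ into at most $\lceil2/\delta\rceil$ such pieces and apply
Lemma~\ref{L:BH} to each. We obtain
$\limsup_n|p_n*\phi_n|_n\le2\omega(\delta)$. Letting $\delta\to0$ and
using \eqref{E:Phi} completes the proof.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{The Alternative.}
The last step in the first half of the next proof is Ornstein's criterion
for mixing \cite{Or72}, with eigenvalues allowed.
\begin{theorem}\label{T:alt}
Let $T$ have positive local rank. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $T$ is disjoint from every mixing transformation.
\item[(b)] For some $d\ge1$, the space splits into $d$ sets that $T$
permutes cyclically, and $T^d$ is mixing on each of them.
\end{enumerate}
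In particular, if $T$ is totally ergodic, then it is either mixing or
disjoint from every mixing transformation.
\end{theorem}
\begin{proof}
Suppose (a) fails. Then $T$ has an ergodic nonproduct joining $\lambda$,
with operator $\Phi$, with some mixing $S$. Choose $g$ of mean zero with
$f=\Phi^*g\ne0$. Then $\ip{T^mf}{f}=\ip{S^mg}{\Phi f}\to0$, while
$\ip{\Phi f}{g}=\|f\|^2\ne0$. By Theorem~\ref{T:raj}, the measures
$\lambda_y$ are uniform on $k$ points for some $k$. Hence
$\chi_A(x)\le k\,\Phi\chi_A(y)$ for $\lambda$-almost every $(x,y)$, and
\[
\mu(T^mA\cap B)\le k^2\ip{S^m\Phi\chi_A}{\Phi\chi_B}
\longrightarrow k^2\mu(A)\mu(B).
\]

Every $Q\in\Lim(T)$ therefore has a bounded kernel and is compact. A
compact operator commuting with $T$ vanishes on the functions of
continuous spectrum. On the closed span of the eigenfunctions $Q$ is
unitary, so that span has finite dimension $d$. The eigenvalues are then
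the $d$th roots of unity, which gives the cyclic partition, and
$T^m\to0$ weakly on the orthogonal complement of the eigenfunctions. This
is (b).

Conversely, suppose (b) holds. Write $X=\{0,\dots,d-1\}\times X_0$ with
$T(i,x)=(i+1,x)$ for $i<d-1$ and $T(d-1,x)=(0,Rx)$, where $R$ is mixing.
On $X_0^d$ let
\[
S(x_0,\dots,x_{d-1})=(Rx_{d-1},x_0,\dots,x_{d-2}).
\]
Then $S^d=R\times\dots\times R$, so $S$ is mixing. Choose $i$ uniformly
and independently of $(x_0,\dots,x_{d-1})$. The joint law of $(i,x_i)$
and $(x_0,\dots,x_{d-1})$ is a nonproduct joining of $T$ and $S$.
\end{proof}
\begin{corollary}\label{C:factor}
Let $T$ have positive local rank. A factor over which $T$ is not
finite-to-one has no nonzero Rajchman function, and so has singular
spectrum. If $T$ is totally ergodic and has a nontrivial mixing factor,
then $T$ is mixing.
\end{corollary}
\begin{proof}
Apply Theorems~\ref{T:raj} and~\ref{T:alt} to the joining carried by the
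graph of the factor map. A function with absolutely continuous spectral
measure is Rajchman.
\end{proof}
\end{paragr}

\section{Rank One Transformations with Independent Spacers}\label{S:ind}

\begin{paragr}\textbf{Probabilistic Lemma.}
Let $0=\tau_0<\tau_1<\cdots$ be random integers whose increments are
independent, identically distributed and bounded, with mean $\gamma$.
Assume that the increments take some two consecutive values with positive
probability. The \textbf{renewal sequence} is the even function
\[
u(j)=\sum_{k\ge0}\mathbb P(\tau_k=|j|).
\]
By the renewal theorem, $u(j)\to1/\gamma$ as $|j|\to\infty$.
\begin{lemma}\label{L:prob}
Let $R(j)=\frac1r\#\{(a,a'):0\le a,a'<r,\ \tau_a-\tau_{a'}=j\}$. As
$r\to\infty$,
\[
\sup_{j\in\Z}\big|R(j)-\max(0,1-|j|/\tau_r)\,u(j)\big|\to0
\quad\text{in probability.}
\]
\end{lemma}
\begin{proof}
Let $w$ be the largest possible increment. The distance from $t\ge0$ to
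the first $\tau_k\ge t$ is an irreducible aperiodic Markov chain on
$\{0,\dots,w-1\}$. Let $Z_t$ indicate that its state at time $t$ is $0$.
For $0\le j,L\le wr$ put $F_{j,L}=\sum_{0\le t<L}Z_tZ_{t+j}$. Uniformly
in $j$ and $L$,
\[
\Ex F_{j,L}=u(j)\sum_{0\le t<L}u(t)=Lu(j)/\gamma+o(r).
\]

The variable $F_{j,L}$ depends on the first $2wr$ states, and changing
one state changes it by at most $2$. Two copies of the chain with any
initial states can be coupled so that the expected number of times at
which they differ is at most a constant $C$: run them independently until
they meet, and together afterwards. So the martingale obtained by
revealing the states one at a time has increments at most $2C$. Azuma's
inequality gives
\[
\mathbb P\big(|F_{j,L}-\Ex F_{j,L}|>r^{2/3}\big)\le2e^{-cr^{1/3}}
\]
with $c>0$ independent of $j$, $L$ and $r$.

There are $O(r^2)$ pairs $(j,L)$, so with probability tending to one none
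of these events occurs. For $0\le j<\tau_r$ we have
$rR(j)=F_{j,\tau_r-j}$, and $\tau_r/r\to\gamma$. This gives the estimate
for such $j$. Both functions in the statement are even and vanish for
$|j|\ge\tau_r$.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Construction.}
The stages are numbered $n\ge2$, and $h_2=3$. The data for stage $n$ are
an integer $c_n\ge1$ and a probability $p_n$ on $[-c_n,c_n]\cap\Z$ with
$p_n(0),p_n(1)>0$. The data $(c_{n+1},p_{n+1})$ may depend on
$h_2,\dots,h_n$, but are fixed before $r_n$ is chosen. Put
\[
w_n=h_n+c_n,\qquad \theta_n=2^{-n}/h_n.
\]
The spacers at stage $n$ are $c_n-\xi$, where the $\xi$ are independent
with law $p_n$. Successive copies of column $n$ then begin at distance
$w_n-\xi\ge h_n$. Let $u_n$ and $\gamma_n$ be the renewal sequence and
the mean for these increments, and let
\[
R_n(j)=\frac1{r_n}\#\{(a,a'):0\le a,a'<r_n,\ t_{n,a}-t_{n,a'}=j\}.
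\]
First choose an integer $\ell_{n+1}\ge\max(h_n^2,c_{n+1})$ such that
\begin{equation}\label{E:c1}
u_n(j)=1/\gamma_n\pm\theta_n/h_n\quad\text{for }|j|\ge\ell_{n+1}-h_n.
\end{equation}
Then use Lemma~\ref{L:prob} to choose $r_n$ and one outcome of the
spacers with
\begin{equation}\label{E:c2}
\ell_{n+1}/h_{n+1}\le\theta_n,\qquad
R_n(j)=\Lambda_{n+1}(j)u_n(j)\pm\theta_n/h_n\quad\text{for all }j.
\end{equation}
For $n\ge3$ we have $c_n/h_n\le\ell_n/h_n\le\theta_{n-1}$. So the space
has finite measure, and the $\ell_n$ increase. We call the resulting $T$
a \textbf{renewal transformation}, and put
\[
P_n=\sum_jp_n(j)T^j.
\]

From now on the spacers are fixed. At stage $n$, the symbol $\Ex$ refers
to fresh independent variables $\xi_1,\xi_2,\dots$ of law $p_n$, with
$\Xi_k=\xi_1+\dots+\xi_k$ and $\tau_k=kw_n-\Xi_k$. Since the increments
are at least $h_n$,
\begin{equation}\label{E:mass}
\sum_{j\in I}u_n(j)\le1\quad\text{for every set $I$ of $h_n$ consecutive integers.}
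\end{equation}
\end{paragr}

\begin{paragr}\textbf{Correlation Estimates.}
In this section and the next, functions are real. Let $f,g\in V_n$ with
$|f|,|g|\le1$. Write $f_i,g_i$ for their values on $T^iE_n$, taken to be
zero unless $0\le i<h_n$. Put
\[
G(j)=\ip{T^jf}{g},\qquad G_n(j)=\mu(E_n)\sum_if_i\,g_{i+j}.
\]
At most $|j|$ levels pass an end of the column under $T^j$, and column
$n+1$ contains copies of column $n$ at the heights $t_{n,a}$. Hence
\begin{equation}\label{E:basic}
|G_n|\le\Lambda_n,\qquad G(j)=G_n(j)\pm|j|/h_n,\qquad G_{n+1}=G_n*R_n.
\end{equation}
\begin{lemma}\label{L:est}
With this notation the following hold.
\begin{enumerate}
\item[(a)] If $0\le m\le\ell_{n+1}$, then $G(m)=(G_n*u_n)(m)\pm6\theta_n$.
\item[(b)] If $\int f\,d\mu=0$ and $|j|>\ell_{n+1}$, then
$|G_{n+1}(j)|\le3\theta_n$.
\item[(c)] If $n\ge3$ and $|v|\le c_n$, then
$|\ip{(T^{w_n}-P_n)T^vf}{g}|\le10\theta_{n-1}$.
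\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{E:basic}, $G(m)=\sum_jG_n(j)R_n(m-j)\pm\theta_n$. Replacing
$R_n$ by $\Lambda_{n+1}u_n$ costs at most $\theta_n$. For $|j|<h_n$ we
have $1-\Lambda_{n+1}(m-j)\le2\theta_n$. By \eqref{E:mass}, removing the
factor $\Lambda_{n+1}$ costs at most $4\theta_n$.

(b) We have $h_n/h_{n+1}\le\theta_n/h_n$. So \eqref{E:c1} and
\eqref{E:c2} give
\[
R_n(j-i)=\Lambda_{n+1}(j)/\gamma_n\pm3\theta_n/h_n\quad\text{for }|i|<h_n.
\]
Multiply by $G_n(i)$ and sum, using $\sum_iG_n(i)=0$ and
$\sum_i|G_n(i)|\le h_n$.

(c) Let $m=w_n+v$, so that $h_n\le m\le h_n+2c_n\le\ell_{n+1}$. By (a),
\[
G(m)=\sum_{k\ge1}\Ex\,G_n(m-\tau_k)\pm6\theta_n.
\]
The term $k=1$ is $\Ex\,G_n(v+\xi_1)=\ip{P_nT^vf}{g}\pm2c_n/h_n$. Since
$m-\tau_2\le2c_n-h_n$, the term $k=2$ is at most $2c_n/h_n$ in absolute
value. The later terms vanish.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Limit Operators of Renewal Transformations.}
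When the operators $P_n$ converge, their limit governs all large times.
\begin{theorem}\label{T:renew}
Let $T$ be a renewal transformation. Suppose that $P_n\to P$ strongly and
that $P^k\to\Theta$ strongly. Then $T^{w_n}\to P$ weakly, and
\[
\Lim(T)=\{\Theta\}\cup\{T^aP^kP^{*l}:a\in\Z,\ k,l\ge0,\ k+l\ge1\}.
\]
Every $Q\in\Lim(T)$ satisfies $Q^k\to\Theta$ strongly, and $T$ is mildly
mixing. Every ergodic self-joining of $T$ is a power of $T$ or belongs to
$\Lim(T)$.
\end{theorem}
\begin{proof}
Lemma~\ref{L:est}(c) gives $T^{w_n}\to P$. So all the listed operators
belong to $\Lim(T)$.

For the converse, let $T^m\to Q$ along a sequence $m\to+\infty$. Define
$n=n(m)$ by $\ell_n<m\le\ell_{n+1}$, and pass to a subsequence on which
$m/w_n\to x\in[0,\infty]$. Fix $f,g$ in some $V_N$, bounded by $1$, with
$\int f\,d\mu=0$. The values $\ip{Qf}{g}$ for such pairs determine $Q$.
By Lemma~\ref{L:est}(b), for $n>N$,
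\begin{equation}\label{E:tail}
|G_n(j)|\le3\theta_{n-1}\quad\text{whenever }|j|>\ell_n.
\end{equation}
By \eqref{E:mass}, the terms with $j\ge m$ therefore contribute $o(1)$ to
$\sum_jG_n(j)u_n(m-j)$. Lemma~\ref{L:est}(a) becomes
\begin{equation}\label{E:star}
G(m)=\sum_{k\ge1}\Ex\,G_n(m-\tau_k)+o(1).
\end{equation}

Suppose first that $x=\infty$, and fix $K\ge1$. The terms with $k<K$
vanish for large $m$. Separating the first $K$ increments from the rest
gives
\[
G(m)=\sum_{t\ge0}u_n(t)\,\Ex\,G_n(m-t-Kw_n+\Xi_K)+o(1).
\]
If $|v|\le\ell_n+Kc_n$, then
$\Ex\,G_n(v+\Xi_K)=\ip{T^vP_n^Kf}{g}+o(1)$ by \eqref{E:basic}. For all
other $v$ this expectation is $o(1)$ by \eqref{E:tail}. Both errors are
uniform in $v$. For large $n$ the expectation vanishes outside an
interval of $3h_n$ values of $v$. By \eqref{E:mass},
$|\ip{Qf}{g}|\le3\|P^Kf\|$. Letting $K\to\infty$ gives $Q=\Theta$.

Suppose next that $x<\infty$. Only boundedly many $k$ contribute to
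\eqref{E:star}, and for each of them $(m-\tau_k)/h_n\to x-k$ uniformly
over the outcomes. By \eqref{E:tail}, every term with $k\ne x$ tends to
zero. So $Q=\Theta$ unless $x$ is a positive integer $k$. In that case
$v=m-kw_n$ is $o(h_n)$, and
\[
G(m)=\Ex\,G_n(v+\Xi_k)+o(1)=\ip{T^vP^kf}{g}+o(1).
\]
Along a further subsequence $T^v$ converges weakly to some $Q'$, and
$Q=Q'P^k$.

Taking adjoints deals with $m\to-\infty$. Thus every limit operator other
than $\Theta$ has the form $Q'P^k$ or $Q'P^{*k}$, where $k\ge1$ and $Q'$
is a power of $T$ or a limit operator. Repeat the argument with $Q'$. If
the process reaches a power of $T$ or reaches $\Theta$, then $Q$ is on
the list. If it never stops, then by normality $\|Qf\|\le\|P^kf\|$ for
arbitrarily large $k$, so $Q=\Theta$.

This determines $\Lim(T)$, and normality gives $Q^k\to\Theta$ for each of
its members. If $T^{m_i}\phi\to\phi$ with $m_i\to\infty$, then some limit
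operator fixes $\phi$, so $\phi$ is constant. Hence $T$ is mildly mixing.

Finally let $\rho$ be any self-joining, with operator $J$, and put
$b_n(j)=\rho(E_n\times T^jE_n)/\mu(E_n)$. These numbers have sum at most
$1$ over any $h_n$ consecutive integers. For $f,g$ as above,
\[
\ip{Jf}{g}=\sum_jb_n(j)G_n(j)=\sum_{|j|\le\ell_n}b_n(j)\ip{T^jf}{g}+o(1).
\]
The last weights have sum at most $1$; give the remaining weight to
$\Theta$. This shows that the set of self-joinings is the closed convex
hull of the compact set $\{T^a:a\in\Z\}\cup\Lim(T)$. By Milman's converse
to the Krein--Milman theorem, its extreme points lie in that compact set.
\end{proof}
\end{paragr}

\section{Spacers Drawn from Earlier Heights}

\begin{paragr}\textbf{Construction.}
Put $w_0=0$ and $w_1=1$. Let $N_0=2$ and $N_{b+1}=N_b^3$. For
$N_b\le n<N_{b+1}$ take
\[
c_n=w_{n-1},\qquad
p_n=\text{the uniform law on }\{w_0,w_1,\dots,w_{N_b-1}\}.
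\]
The $w_n$ are strictly increasing, and $(c_{n+1},p_{n+1})$ is known once
$h_n$ is. So these data are allowed in Section~\ref{S:ind}. Throughout
this section $T$ is the resulting renewal transformation. For
$N_b\le n<N_{b+1}$ we have
\[
P_n=A_b,\qquad\text{where}\quad A_b=\frac1{N_b}\sum_{0\le m<N_b}T^{w_m}.
\]

Put $D_n=T^{w_n}-P_n$. Below, $C$ denotes constants that depend only on
$\mu(U_2)$. For $f\in V_{n-1}$ we have
$\|f\|_\infty^2\le Ch_{n-1}\|f\|^2$. For $2\le n'<n$, the operator
$D_{n'}$ is a difference of two averages of powers $T^v$ with
$0\le v\le c_n$. So Lemma~\ref{L:est}(c) gives
\begin{equation}\label{E:orth}
|\ip{D_nf}{D_{n'}f}|\le C2^{-n}\|f\|^2
\qquad(f\in V_{n-1},\ 2\le n'<n).
\end{equation}
\end{paragr}

\begin{paragr}\textbf{The Limit of the Heights.}
The near orthogonality \eqref{E:orth} lets us treat the $A_b$ as a
martingale.
\begin{proposition}\label{P:W}
The operators $A_b$ converge strongly to a Markov operator $W$, and
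\begin{equation}\label{E:rate}
\|(W-A_b)f\|\le CN_b^{-3/2}\|f\|\qquad(f\in V_{N_b}).
\end{equation}
Moreover $W\ne\Theta$, and $W^k\to\Theta$ strongly.
\end{proposition}
\begin{proof}
We have
\[
A_{b+1}-A_b=\frac1{N_{b+1}}\sum_{N_b\le n<N_{b+1}}D_n.
\]
For $f\in V_{N_b}$, expand the square and use $\|D_n\|\le2$ and
\eqref{E:orth}:
\[
\|(A_{b+1}-A_b)f\|^2
\le\frac{4N_{b+1}+C\sum_nn2^{-n}}{N_{b+1}^2}\|f\|^2\le CN_b^{-3}\|f\|^2.
\]
The spaces $V_n$ increase to a dense subspace and the $A_b$ are
contractions. Summing over $b$ gives strong convergence and
\eqref{E:rate}.

Let $N=N_b$ and $e=\chi_{E_N}/\mu(E_N)^{1/2}$. The numbers
$w_0,\dots,w_{N-1}$ are distinct and less than $h_N$, so
$\|A_be\|=N^{-1/2}$. Thus $\|We\|=N^{-1/2}\pm CN^{-3/2}$. On the other
hand $\|\Theta e\|\le h_N^{-1/2}$, which is much smaller for large $b$
because $h_{n+1}\ge h_n^2$. Hence $W\ne\Theta$.

The powers of $W^*W$ converge strongly to the projection $\Pi$ onto its
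fixed vectors, and $\Pi$ commutes with $T$ and $W$. Let
$f\in\bigcup_nV_n$ and $\phi=\Pi f$. Then $\|W\phi\|=\|\phi\|$, and for
large $b$ we have $\|(W-A_b)\phi\|\le CN_b^{-3/2}\|f\|$. Since $w_0=0$
and $w_1=1$,
\[
\|\phi\|-CN_b^{-3/2}\|f\|\le\|A_b\phi\|
\le\|\phi\|-\frac{2\|\phi\|-\|\phi+T\phi\|}{N_b}.
\]
Letting $b\to\infty$ gives $\|\phi+T\phi\|=2\|\phi\|$. So $T\phi=\phi$,
and $\phi$ is constant. Therefore $\Pi=\Theta$. As $W$ is normal,
$\|W^kf\|^2=\ip{(W^*W)^kf}{f}\to0$ for every $f$ of mean zero.
\end{proof}
Theorem~\ref{T:renew} now applies with $P=W$.
\end{paragr}

\begin{paragr}\textbf{Ergodicity of Composed Joinings.}
To separate $T$ from the partially rigid transformations, we show that
its limit operators preserve ergodicity of joinings. For $N=N_b$ with
$b\ge1$, put $L_b=\lfloor(\ell_Nh_N)^{1/2}\rfloor$. Then $\ell_N/L_b\to0$
and $L_b/h_N\to0$.
\begin{lemma}\label{L:split}
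For every $Q\in\Lim(T)$ and every bounded $f$,
\begin{equation}\label{E:split}
\lim_{b\to\infty}\frac1{L_b}\sum_{t=1}^{L_b}
\big\|Q(f\cdot T^tf)-Qf\cdot T^tQf\big\|=0.
\end{equation}
\end{lemma}
\begin{proof}
The Markov operators that satisfy \eqref{E:split} for all bounded $f$ are
closed under products. They include the powers of $T$, and they include
$\Theta$ by weak mixing. So it remains to treat $W$ and $W^*$. By
approximation we may assume that $f\in\bigcup_nV_n$ and $|f|\le1$.

Let $N=N_b$. Below, $o(1)$ refers to $b\to\infty$ and is uniform in
$\ell_N<t\le L_b$. We use the following observation: if $\phi\in V_n$ and
$|\phi|\le1$, then $T^j\phi$ is within $(|j|/h_n)^{1/2}$ in norm of an
element of $V_n$ bounded by $1$.

In particular $f\cdot T^tf$ is within $o(1)$ of $V_N$, so
$\|(W-A_b)(f\cdot T^tf)\|=o(1)$ by \eqref{E:rate}. Put $v_m=T^{w_m}f-Wf$.
Expanding the products shows that, in $L^2$,
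\[
\Gamma_t:=W(f\cdot T^tf)-Wf\cdot T^tWf
=\frac1N\sum_{m<N}v_m\cdot T^tv_m+o(1).
\]
Consequently
\[
\|\Gamma_t\|^2=\frac1{N^2}\sum_{m,m'<N}\ip{v_mv_{m'}}{T^t(v_mv_{m'})}+o(1).
\]

Let $m,m'\le N-2$. Then $w_m,w_{m'}\le c_{N-1}=o(h_{N-1})$. The fixed
bounded functions $Wf$ and $1$ are within $o(1)$ of their projections on
$V_{N-1}$. By the observation, $v_mv_{m'}-\ip{v_m}{v_{m'}}$ is within
$o(1)$ of an element of $V_{N-1}$ of mean zero that is bounded by an
absolute constant, uniformly in $m$ and $m'$. By \eqref{E:basic} and
Lemma~\ref{L:est}(b), the correlation of that element with itself at time
$t$ is $O(\theta_{N-1}+t/h_N)=o(1)$. The terms with $m$ or $m'$ equal to
$N-1$ contribute $O(1/N)$. Thus
\[
\|\Gamma_t\|^2=\frac1{N^2}\sum_{m,m'<N}\ip{v_m}{v_{m'}}^2+o(1).
\]

Now $\|v_m-D_mf\|=\|(P_m-W)f\|\to0$. So \eqref{E:orth} gives
$\ip{v_m}{v_{m'}}\to0$ as $m,m'\to\infty$ with $m\ne m'$. Hence
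$\|\Gamma_t\|=o(1)$, and \eqref{E:split} follows for $W$ because
$\ell_N/L_b\to0$.

The operators involved all lie in one abelian von Neumann algebra, so
\eqref{E:orth} and \eqref{E:rate} also hold for the adjoints. The same
proof with $T^{-w_m}$ in place of $T^{w_m}$ treats $W^*$.
\end{proof}
\begin{proposition}\label{P:erg}
If $\Phi$ is an ergodic joining of $T$ with a transformation $S$, and
$Q\in\Lim(T)$, then the joining $\Phi Q$ is ergodic.
\end{proposition}
\begin{proof}
Let $\lambda$ and $\lambda'$ be the measures of $\Phi$ and $\Phi Q$. For
bounded $f$ on $X$ and $g$ on $Y$, the correlation of $f\otimes g$ with
itself at time $t$ under $\lambda'$ is
\[
\int Q(f\cdot T^tf)\otimes(g\cdot S^tg)\,d\lambda.
\]
Average over $1\le t\le L_b$. By Lemma~\ref{L:split} and the ergodicity
of $\lambda$, the averages tend to
\[
\Big(\int Qf\otimes g\,d\lambda\Big)^2=\Big(\int f\otimes g\,d\lambda'\Big)^2.
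\]
By the mean ergodic theorem, they also tend to the squared norm of the
projection of $f\otimes g$ on the invariant functions in $L^2(\lambda')$.
That projection is therefore constant. The functions $f\otimes g$ span a
dense subspace, so $\lambda'$ is ergodic.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Neither Mixing nor Partially Rigid.}
We can now prove the main theorem.
\begin{theorem}\label{T:main}
There is a mildly mixing rank one transformation $T$ of a probability
space that is disjoint from every mixing transformation and from every
ergodic partially rigid transformation. In particular $T$ is neither
mixing nor partially rigid. For a Markov operator $W\ne\Theta$, the weak
closure of the powers of $T$ and the set of ergodic self-joinings of $T$
are both equal to
\[
\{\Theta\}\cup\{T^aW^kW^{*l}:a\in\Z,\ k,l\ge0\}.
\]
\end{theorem}
\begin{proof}
Let $T$ and $W$ be as above. By Theorem~\ref{T:renew} and
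Proposition~\ref{P:W}, the transformation is mildly mixing and has the
stated weak closure, which contains all of its ergodic self-joinings.
Each member of the weak closure is ergodic, by Proposition~\ref{P:erg}
with $\Phi$ the identity. Since $T^{w_n}\to W\ne\Theta$, the
transformation is not mixing. By Theorem~\ref{T:alt} it is disjoint from
every mixing transformation.

Let $S$ be ergodic and partially rigid along $m_i$ with constant
$\alpha$, and let $\Phi$ be an ergodic joining of $T$ and $S$. Pass to a
subsequence on which $T^{m_i}\to Q$ and $S^{m_i}\to J$ weakly. Then
\[
\Phi Qf=J\Phi f\ge\alpha\Phi f\qquad\text{for all }f\ge0.
\]
So the joining $\Phi$ is absolutely continuous with respect to the
joining $\Phi Q$. The latter is ergodic by Proposition~\ref{P:erg}, so
the two are equal. Therefore $\Phi=\Phi Q^k\to\Phi\Theta$, and $\Phi$ is
the product joining.

Finally, $T$ is not disjoint from itself, so it is not partially rigid.
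\end{proof}
King \cite{Ki86} proved that proper factors of a rank one transformation
are rigid, and that its centralizer lies in the weak closure of its
powers. So this $T$ is prime and commutes only with its powers.
\end{paragr}

\section{Mixing on Part of the Spectrum}

\begin{paragr}\textbf{A Fixed Spacer Law.}
We end by showing that, even for mildly mixing rank one transformations,
the Rajchman functions can form a nonzero proper subspace of the
functions of mean zero.
\begin{theorem}\label{T:arc}
Let $0<\epsilon<\pi$. There is a mildly mixing, nonmixing rank one
transformation whose Rajchman functions are exactly the functions whose
spectral measure vanishes on the arc $\{e^{ix}:|x|<\epsilon\}$. Nonzero
functions of this kind exist.
\end{theorem}
\begin{proof}
Let $\Delta(e^{ix})=\max(0,1-|x|/\epsilon)$ for $|x|\le\pi$. Its Fourier
coefficients are
\[
p(0)=\frac{\epsilon}{2\pi},\qquad
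p(j)=\frac{2\sin^2(j\epsilon/2)}{\pi\epsilon j^2}\quad(j\ne0).
\]
They form a probability on $\Z$ with $p(0),p(1)>0$. Let $T$ be a renewal
transformation with $c_n=n$ and with $p_n$ equal to $p$ conditioned on
$[-n,n]$. Then $P_n\to\Delta(T)$ in norm, and $\Delta(T)^k\to\Theta$
strongly by ergodicity. By Theorem~\ref{T:renew}, $T$ is mildly mixing
and its limit operators are $\Theta$ and $T^a\Delta(T)^k$ with $k\ge1$.

If the spectral measure of $f$ vanishes on the arc, then all of these
operators annihilate $f$, so $f$ is Rajchman. Conversely, a Rajchman
function satisfies $\ip{\Delta(T)f}{f}=0$, so its spectral measure
vanishes on the arc. The spectrum of an aperiodic transformation is the
whole circle. So there are nonzero functions with spectrum off the arc,
and also nonzero functions of mean zero with spectrum inside it. The
latter show that $T$ is not mixing.
\end{proof}
\end{paragr}

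\begin{paragr}\textbf{Disjointness without Spectral Disjointness.}
Let $T$ be as in Theorem~\ref{T:arc}, and let $\sigma$ be the spectral
measure of a nonzero real Rajchman function of $T$. The Gaussian
transformation determined by $\sigma$ is mixing, and it shares the
spectral measure $\sigma$ with $T$. By Theorem~\ref{T:alt} the two are
disjoint. So ``disjoint'' cannot be replaced by ``spectrally disjoint''
in that theorem.
\end{paragr}

\end{document}
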